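\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pp}{\mathfrak{p}}

\title{Symbolic Computation of Conserved Densities of All Ranks\\
for Dispersive Systems of Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algorithm of G\"okta\c{s} and Hereman finds the polynomial conserved
densities of one prescribed rank. An algorithm that treats all ranks together
is given. It applies to scaling-invariant systems with positive weights and an
invertible, diagonalizable dispersion matrix, with any number of components and
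of any order $n\ge2$. Apart from finitely many ranks, conservation has to be
checked only up to an explicit degree that is independent of the rank. The
number of densities is therefore eventually periodic in the rank, and it is
decidable whether a system has infinitely many conserved densities. The same
holds for symmetries. Locating the exceptional ranks is equivalent to the
Skolem problem for linear recurrences.
\end{abstract}

\section{Introduction}

The conserved densities of the Korteweg-de Vries (KdV) equation were found one
at a time before it was proved that the list never ends (Miura {\em et al.},
1968). For a general system, computer algebra has automated the first of these
two stages. G\"okta\c{s} and Hereman (1997) use a scaling symmetry to find all
polynomial densities of a prescribed rank. A long list obtained in this way is
read as evidence for integrability, and a short list as evidence against it.
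Neither is a proof, because infinitely many ranks remain untested.

Results that cover all ranks concern mainly symmetries, and systems with one or
two components. Sanders and Wang (1998) settled the scalar homogeneous case.
Van der Kamp (2009) classified the two-component systems with infinitely many
approximate symmetries of degree two, and left the conditions of higher degree
open. Mikhailov {\em et al.} (2026) obtained necessary and sufficient
conditions for two-component systems of odd order. These criteria rest on
classifications of the possible linear parts of a hierarchy.

We give a finite test that needs no classification. It works for any number of
components, for even and odd order, and for repeated eigenvalues. Its basis is
a proof that an infinite family of densities can be obstructed only below an
explicit degree.

Section 2 contains the definitions, the main theorem and the algorithm. The
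theorem is proved in Section 3. In Section 4 we show that sufficiently many
densities imply infinitely many, extend the results to symmetries, and treat
the exceptional ranks. Section 5 states the limitations, and Section 6 compares
our method with earlier ones.

\section{Computation of Conserved Densities}

\subsection{Definitions}

Consider a system with complex coefficients,
\begin{equation}\label{sys}
u_t=F(u,u_x,u_{2x},\ldots),\qquad u=(u_1,\ldots,u_N),
\end{equation}
where $F$ is polynomial. Give $u_{a,jx}$ the weight $w_a+j$, where the $w_a$
are positive rational numbers with minimum $w_-$ and maximum $w_+$. The
{\em rank} of a monomial is its total weight, and its {\em degree} is its
number of factors. We assume {\em uniformity in rank}: for an integer $n\ge2$,
every monomial of $F_a$ has rank $n+w_a$. The linear part of $F$ is then
$L(\partial_x)u$ with
\[
L(\xi)_{ab}=C_{ab}\,\xi^{\,n+w_a-w_b},
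\]
where $C_{ab}=0$ unless the exponent is a nonnegative integer.

We call such a system {\em dispersive} if $C$ is invertible and
diagonalizable. Let $\Sigma$ be the set of eigenvalues of $C$, and let
$\nu=|\Sigma|\le N$. Examples are the KdV-type families of every order, the
Hirota-Satsuma system, and the scalar, vector and matrix nonlinear
Schr\"odinger systems.

A {\em density} is a polynomial $\rho$ in the $u_{a,jx}$ without constant term,
taken modulo total $x$-derivatives. It is {\em conserved} if ${\rm D}_t\rho$ is
a total derivative. Let $d(R)$ be the dimension of the space of conserved
densities of rank $R$. An {\em approximate density of degree $k$} is a density
with terms of degree at most $k$ for which ${\rm D}_t\rho$ is a total derivative
up to terms of degree greater than $k$. Put
\begin{equation}\label{K}
K=\left\lceil\frac{2n^3\nu^4+w_+}{\min(1,w_-)}\right\rceil .
\end{equation}

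\begin{theorem}\label{main}
Let {\rm(\ref{sys})} be dispersive.
\begin{enumerate}
\item[(a)] For all but finitely many ranks $R$, every approximate density of
degree $K$ and rank $R$ is the truncation of a unique conserved density of
rank $R$.
\item[(b)] There is a periodic function $d_\infty$ such that
$d(R)=d_\infty(R)$ for all but finitely many $R>0$.
\item[(c)] If the coefficients of $F$ are algebraic numbers, the algorithm of
Section 2.3 computes $d_\infty$. In particular, it decides whether
{\rm(\ref{sys})} has infinitely many linearly independent conserved densities.
\end{enumerate}
\end{theorem}

\subsection{Symbols and Recurrence Sequences}

We use the symbolic representation of Gel'fand and Dikii (1975). Let $I$ be a
finite index set, and write $\xi_B=\sum_{i\in B}\xi_i$ for $B\subset I$. In a
differential polynomial $f$, substitute
$u=\sum_{i\in I}\epsilon_iv_i\exp(\xi_ix)$, where $v_i\in\CC^N$ and
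$\epsilon_i^2=0$. The coefficient of $\prod_i\epsilon_i$ at $x=0$ is the
{\em symbol} $f_I$. It is multilinear in the $v_i$, polynomial in the wave
numbers $\xi_i$, and symmetric in the pairs $(\xi_i,v_i)$. Every such function
comes from a unique $f$ that is homogeneous of degree $|I|$.

The operator ${\rm D}_x$ multiplies $f_I$ by $\xi_I$. Hence the part of degree
$k$ of a density is described by a polynomial symbol $\rho_k$ on the hyperplane
$H_k=\{\xi_1+\cdots+\xi_k=0\}$. Suppose that $R\ge2w_+$. Linear terms are then
total derivatives, and conservation means
\begin{equation}\label{rec}
\rho_k\LL_k+E_k=0\quad(k\ge2),\qquad
E_k=\sum_{2\le|B|<k}\rho_{k-|B|+1}\bigl(F_B,(v_i)_{i\notin B}\bigr).
\end{equation}
Here $B\subset\{1,\ldots,k\}$, the argument $F_B$ carries the wave number
$\xi_B$, and $\LL_k$ is the sum of the $L(\xi_i)$, each acting on its own
argument $v_i$.

The matrix $C$ couples only components whose weights differ by integers. So it
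has an eigenbasis in which each vector $b$ is supported on one class of weights
modulo $1$. Let $\lambda$ be the least weight in the support of $b$, and put
$e(\xi)_a=b_a\xi^{w_a-\lambda}$. We call these $N$ polynomial vectors the
{\em modes}. They satisfy $L(\xi)e(\xi)=c\,\xi^ne(\xi)$ with $c\in\Sigma$, and
their determinant is a nonzero monomial in $\xi$.

When modes $e_i$ with data $c_i,\lambda_i$ have been chosen, we write
\[
\omega_B=\sum_{i\in B}c_i\xi_i^n .
\]
The eigenvalues of $\LL_k$ are the forms $G=\omega_{\{1,\ldots,k\}}$. For
$k\ge3$ they are nonzero on $H_k$, since eliminating $\xi_k$ produces the
monomial $\xi_1^{n-1}\xi_2$. Thus $\LL_k$ is invertible over the rational
functions, and $\rho_2$ determines a conserved density.

A sequence $f(m)$, $m\ge0$, has {\em order at most $\ell$} if it satisfies a
monic linear recurrence of order $\ell$ with coefficients independent of $m$.
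Orders at most add under sums, at most multiply under products, and do not
increase on arithmetic progressions. For $m\ge\ell$, such a sequence is an
exponential polynomial in $m$. We need two theorems, valid over any field of
characteristic zero.
\begin{itemize}
\item {\em Skolem-Mahler-Lech} (Lech, 1953). Let $P$ be a multiple of the order
of each root of unity that is a ratio of two nonzero characteristic roots. On
each progression $m_0+P\mu$, $\mu\ge0$, with $m_0\ge\ell$, the sequence either
vanishes identically or has finitely many zeros.
\item {\em Schmidt} (2000); see also Amoroso and Viada (2011). If the sequence
has finitely many zeros, their number is bounded by an explicit function of
$\ell$.
\end{itemize}

\subsection{Algorithm}

Let $\Bbbk$ be the field generated by the coefficients of $F$. The following
construction makes sense for every such field, and it is effective when $\Bbbk$
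is a number field.

\medskip\noindent
{\bf Step 1\quad Determine the possible quadratic parts}

\smallskip
Write $R=R_0+2m$ with $2w_+\le R_0<2w_++2$ and an integer $m\ge0$. Only
finitely many $R_0$ admit quadratic terms, and we treat each in turn. Let $Q$ be
the space of solutions of $\rho_2\LL_2=0$ in rank $R_0$, and let $s=\dim Q$.
The $(a,b)$ entry of a quadratic symbol of rank $R$ is a constant times
$\xi_1^{R-w_a-w_b}$. Hence $s\le N(N+1)/2$, and the solutions in rank $R$ are
\[
\rho_2=\xi_1^{2m}\beta,\qquad\beta\in Q .
\]

\medskip\noindent
{\bf Step 2\quad Construct one matrix for all ranks}

\smallskip
Define $\rho_k=-E_k\LL_k^{-1}$ for $k\ge3$, keeping $m$ symbolic. By induction,
\begin{equation}\label{form}
\rho_k=\frac1{\Delta_k}\sum_{B\subset\{1,\ldots,k\}}\xi_B^{2m}\,\Gamma_{k,B}(\beta),
\end{equation}
where the $\Gamma_{k,B}$ are polynomial in $\xi$, linear in $\beta$, and
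independent of $m$. One can take $\Delta_2=1$, and for $\Delta_k$ the product
of $\det\LL_k$ and the denominators of the terms of $E_k$.

The approximate densities of degree $K$ correspond to the space
\[
U(m)=\{\beta\in Q:\ \rho_3,\ldots,\rho_K\mbox{ are polynomial}\}.
\]
The conserved densities correspond to those $\beta$ for which all $\rho_k$ are
polynomial. Indeed, each entry of $\rho_k$ is homogeneous in $\xi$ of degree at
most $R-kw_-$, so only finitely many $\rho_k$ are then nonzero.

For $3\le k\le K$, choose rational linear coordinates $(z,y)$ on $H_k$ in which
$\Delta_k$ is monic in the single variable $z$, up to a constant. Divide the
numerators in (\ref{form}) by $\Delta_k$, and equate to zero the coefficients of
the powers of $z$ in the remainders. This gives a matrix $M(m;y)$ over
$\Bbbk[y]$ with $s$ columns, and $U(m)$ consists of the constant vectors in its
kernel. Multiplication by $\xi_B^2$ is an endomorphism of the free
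$\Bbbk[y]$-module $\Bbbk[y,z]/(\Delta_k)$. By the Cayley-Hamilton theorem, the
entries of $M$ are recurrence sequences in $m$ over $\Bbbk[y]$.

Stack $s$ copies of $M$, with independent variables $Y=(y^1,\ldots,y^s)$, into
a matrix $\M(m;Y)$. Its nullity over $\Bbbk(Y)$ is $\dim U(m)$. Indeed, $U(m)$
lies in its kernel. Conversely, the rows of $M(m;y)$ at all complex points $y$
span the annihilator of $U(m)$, and $s$ points suffice for this.

Compute a number $\ell$ such that all minors of $\M$ satisfy recurrences of
order $\ell$ over $\Bbbk[Y]$.

\medskip\noindent
{\bf Step 3\quad Read off the periodic pattern}

\smallskip
There are finitely many roots of unity of degree at most $\ell^2$ over $\Bbbk$.
Let $P$ be a common multiple of their orders. For each $m_0$ with
$\ell\le m_0<\ell+P$, compute the largest matrix rank $r$ among
\[
\M(m_0+P\mu;Y),\qquad\mu=0,\ldots,\ell-1 .
\]
Return $d_\infty(R_0+2m)=s-r$ for $m\equiv m_0\pmod P$. On the classes modulo
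$2$ that admit no quadratic terms, put $d_\infty=0$.

\begin{lemma}\label{family}
On each of these progressions there are a number $\mu_0$ and $s-r$ exponential
polynomials $\beta(\mu)$, with values in $Q$, that form a basis of
$U(m_0+P\mu)$ for all $\mu\ge\mu_0$.
\end{lemma}

\begin{proof}
The minors of size $r+1$ vanish for the first $\ell$ values of $\mu$, and hence
for all $\mu$. So $\dim U(m_0+P\mu)\ge s-r$. Choose a minor of size $r$ and a
rational point $Y_0$ at which it is nonzero for some $\mu<\ell$. Let $f(\mu)$ be
its value at $Y_0$, with $f=1$ if $r=0$.

As a sequence in $m$, this specialized minor has characteristic roots whose
ratios have degree at most $\ell^2$ over $\Bbbk$. By the Skolem-Mahler-Lech
theorem, $f$ has finitely many zeros. Let $\mu_0$ exceed them all. For
$\mu\ge\mu_0$, the kernel of $\M(m_0+P\mu;Y_0)$ has dimension $s-r$ and contains
$U(m_0+P\mu)$, so the two coincide. Cramer's rule gives a basis whose nonzero
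entries are minors, up to sign.
\end{proof}

The two examples below, worked by hand, show the conditions of Step 2 for $k=3$.

\begin{example}
For $u_t+au^2u_x+bu_xu_{2x}+guu_{3x}+u_{5x}=0$ and $R=4+2m$, take
$\rho_2=\xi_1^{2m}$. With $p_j=\xi_1^j+\xi_2^j+\xi_3^j$, we have
\[
\LL_3=-\tfrac52\,\xi_1\xi_2\xi_3\,p_2,\qquad
E_3=g\,p_{2m+3}+(b-3g)\,\xi_1\xi_2\xi_3\,p_{2m}.
\]
The product $\xi_1\xi_2\xi_3$ always divides $E_3$. Divisibility by $p_2$ means
$(b-2g)(1+\theta^{2m}+\theta^{4m})=0$, where $\theta$ is a primitive cube root of
unity. For $b\ne2g$ this gives the familiar gaps at ranks $4,10,16,\ldots$.
\end{example}

\begin{example}
Consider the Hirota-Satsuma system with $\alpha\ne0,-1$,
\[
u_t=\alpha u_{3x}+6\alpha uu_x-6vv_x,\qquad v_t=-v_{3x}-3uv_x .
\]
For $R=4+2m$ one has $\beta={\rm diag}(\beta_1,\beta_2)$. On the modes $(u,v,v)$,
\[
G=\xi_1\bigl((\alpha+1)\xi_1^2-3\xi_2\xi_3\bigr),\qquad
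E_3=6\beta_1\xi_1^{2m+1}-3\beta_2(\xi_2\xi_3^{2m}+\xi_3\xi_2^{2m}).
\]
Let $\theta_1,\theta_2$ be the roots of $\theta^2-\theta+(\alpha+1)/3$. Every
conserved density must satisfy
\[
2\beta_1=-\beta_2\,(\theta_1\theta_2^{2m}+\theta_2\theta_1^{2m}).
\]
For $\alpha=\frac12$ the first four ratios $\beta_1/\beta_2$ are
$-\frac12,-\frac14,\frac18,\frac1{16}$. They agree with the densities of ranks
$4,6,8,10$ listed by G\"okta\c{s} and Hereman (1997). Thus $\beta$ must be
allowed to vary along a progression.
\end{example}

\section{Correctness of the Algorithm}

We must show that the families of Lemma \ref{family} meet no obstruction in any
degree $k>K$. The obstruction is a sum of rational functions, called
amplitudes. Conservation in lower degrees restricts their poles. We show that
an amplitude with so few poles and so many waves must vanish.

\subsection{Resonances and Amplitudes}

For an index set $T$, nonzero numbers $c_j$, and $\sigma,\tau\in\CC$, put
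\[
\A(T;\sigma,\tau)=\CC[\eta,(\xi_j)_{j\in T}]\big/
(\xi_T-\sigma\eta,\ \omega_T-\tau\eta^n).
\]

\begin{lemma}\label{ring}
Let $|T|\ge5$. Then $\A(T;\sigma,\tau)$ is a polynomial ring modulo one
irreducible form, it has dimension $|T|-1$, and $\eta$ is a prime element. Any
$|T|-3$ of the $\xi_j$ are algebraically independent modulo $\eta$. Together
with $\eta$, they are algebraically independent in the ring itself.
\end{lemma}

\begin{proof}
Consider the form $\omega_T$ on the hyperplane $\xi_T=0$. At a singular point,
all $c_j\xi_j^{n-1}$ are equal. This leaves finitely many points of
$\mathbb{P}^{|T|-2}$. A factorization of the form would give a singular set of
dimension at least $|T|-4\ge1$, so the form is irreducible.

After one $\xi_j$ is eliminated, $\omega_T-\tau\eta^n$ restricts to this form at
$\eta=0$. Hence it is irreducible too. Finally, prescribe $\eta$ and all but
three $\xi_j$ arbitrarily. The remaining three must satisfy, on an affine
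plane, one equation of degree $n$ with nonzero leading form. Such an equation
has a solution.
\end{proof}

Choose a mode $e_j$ for each index $j$. Define $\Psi_{\{j\}}=e_j(\xi_j)$ and, for
$|B|\ge2$,
\begin{equation}\label{psi}
J_B=\sum_\pi F_\pi\bigl((\Psi_{B'})_{B'\in\pi}\bigr),\qquad
\Psi_B=\bigl(\omega_B-L(\xi_B)\bigr)^{-1}J_B .
\end{equation}
Here $\pi$ runs over the partitions of $B$ into at least two blocks, and
$\Psi_{B'}$ carries the wave number $\xi_{B'}$. With
$\epsilon^B=\prod_{j\in B}\epsilon_j$, these equations say that
\begin{equation}\label{sol}
u=\sum_{B\ne\emptyset}\epsilon^B\,\Psi_B\exp(\xi_Bx+\omega_Bt)
\end{equation}
solves (\ref{sys}).

Since $\prod_{c'\in\Sigma}(L(\xi)-c'\xi^n)=0$, the inverse in (\ref{psi}) is a
polynomial matrix divided by
\begin{equation}\label{g}
g_B=\prod_{c'\in\Sigma}g_{B,c'},\qquad g_{B,c'}=\omega_B-c'\xi_B^n .
\end{equation}
A {\em tree} on $I$ is a family of proper subsets of $I$, each with at least two
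elements, any two of which are nested or disjoint. Iterating (\ref{psi}) gives
\begin{equation}\label{tree}
J_I=\sum_{{\rm trees}\ \mathcal T}\frac{\Gamma_{\mathcal T}}{\prod_{B\in\mathcal T}g_B}
\end{equation}
with polynomial vectors $\Gamma_{\mathcal T}$. The $a$th component of $J_I$ is
homogeneous of degree $n+w_a-\sum_{j\in I}\lambda_j$.

Let $|I|\ge K$ and $\A=\A(I;1,c)$. In $\A$ we also have
\begin{equation}\label{comp}
g_{B,c'}=c\eta^n-\omega_{I\setminus B}-c'(\eta-\xi_{I\setminus B})^n .
\end{equation}
Both (\ref{g}) and (\ref{comp}) contain a mixed monomial, that is, one involving
two different variables. By Lemma \ref{ring}, the variables in at least one of
them are algebraically independent. So the denominators in (\ref{tree}) are
nonzero in $\A$.

An {\em amplitude} is an element $A=\alpha(\eta)J_I$ of the fraction field of
$\A$, where $\alpha$ is a polynomial row vector whose $a$th entry is a constant
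times $\eta^{w-w_a}$, for some $w\le w_+$. If $A\ne0$, it is homogeneous, and
(\ref{K}) gives
\begin{equation}\label{upper}
\deg A\le n+w_+-|I|\,w_-\le n-2n^3\nu^4 .
\end{equation}

\subsection{A Vanishing Theorem}

\begin{theorem}\label{vanish}
Let $|I|\ge K$ and $c\in\Sigma$. Suppose that an amplitude $A$ can be written
with a numerator in $\A$ and a denominator that is a product of factors $\eta$
and $\xi_j-\zeta\eta$, where $j\in I$ and $\zeta\ne0$. Then $A=0$.
\end{theorem}

The number of permitted poles grows with $|I|$, so (\ref{upper}) alone does not
suffice. The main point is that poles belonging to many identical waves cannot
occur together.

\begin{proof}
{\em 1. Denominators at identical waves.}
Let $S\subset I$ be a nonempty set on which $c_j$ has a constant value $c_*$.
Suppose that $T=I\setminus S$ has at least five elements. Fix $\zeta\ne0$, and
put
\[
x_j=\xi_j-\zeta\eta\quad(j\in S),\qquad\pp=(x_j:j\in S).
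\]
Then $\A/\pp$ has the form $\A(T;\sigma,\tau)$, so $\pp$ is a prime of height
$|S|$. Call a member $B$ of a tree {\em inner} if $B\subset S$, and {\em outer}
if $|T\setminus B|\le1$.

If $B$ is neither, then $g_B\notin\pp$. To see this, suppose first that
$|T\setminus B|\ge3$. Then $\eta$ and the $\xi_l$ with $l\in B\cap T$ are
independent modulo $\pp$, and $\xi_B$ reduces to a linear form involving at
least two of them. Thus $\xi_B^n$ has a mixed monomial, which $\omega_B$ cannot
cancel. If $|T\setminus B|=2$, apply the same argument to (\ref{comp}).

\smallskip\noindent
{\em 2. Orders of the poles.}
Take $S=\{j\}$ in part 1. The prime element $\xi_j-\zeta\eta$ can divide $g_B$
only if $I\setminus B$ is $\{j\}$, $\{l\}$ or $\{j,l\}$, where $l\ne j$.

In the first case $g_B$ is a binary form of degree $n\nu$ in $\xi_j,\eta$. In
the second it is a nonzero form in $\xi_l,\eta$, which is not divisible by
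$\xi_j-\zeta\eta$. In the third, (\ref{comp}) vanishes at $\xi_j=\zeta\eta$ only
if $\zeta=1$, $c_j=c$ and $c'=-(-1)^nc_l$. The zero is then simple, because the
derivative in $\xi_j$ is $-nc\eta^{n-1}+nc'(-\xi_l)^{n-1}\ne0$. For fixed $j$, a
tree has at most one member of this third kind.

Similarly, by Lemma \ref{ring}, $\eta$ can divide $g_{B,c'}$ only if
$I\setminus B=\{l\}$ and $c'=-(-1)^nc_l$. It then divides it exactly once, and a
tree has at most one such member.

Let $D_j$ be the product, with multiplicities, of all factors $\xi_j-\zeta\eta$
with $\zeta\ne0$ of the binary form $(\xi_j-\eta)\,g_{I\setminus\{j\}}$. Its
degree is at most $n\nu+1$. Its roots $\zeta$ and their multiplicities depend on
$j$ only through $c_j$. All permitted factors of the denominator of $A$ are
prime elements, so (\ref{tree}) and the hypothesis give
\begin{equation}\label{num}
A=\frac{\Theta}{\eta\prod_{j\in I}D_j},\qquad\Theta\in\A .
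\end{equation}

\smallskip\noindent
{\em 3. Poles of identical waves.}
Fix $c_*\in\Sigma$ and a root $\zeta$, of multiplicity $\delta$, of the
corresponding $D_j$. The polynomial
\[
\phi(q)=\prod_{c'\in\Sigma}\bigl(c-qc_*\zeta^n-c'(1-q\zeta)^n\bigr)
\]
has degree $n\nu$ and vanishes at $0$. Choose an integer $q$ with
$1\le q\le n\nu$ and $\phi(q)\ne0$. We claim that, for every set $S$ of $q$
indices with $c_j=c_*$,
\begin{equation}\label{ideal}
\Theta\in(x_j^\delta:j\in S).
\end{equation}

Number $S$ as $1,\ldots,q$, and use the notation of part 1. The local ring
$\A_\pp$ is regular, with completion $\Omega[[x_1,\ldots,x_q]]$ for a field
$\Omega$. Embed it in the field of iterated Laurent series
$\Omega((x_q))\cdots((x_1))$. Order monomials lexicographically, comparing the
exponents of $x_1$ first. Let $\Lambda_i$ be the subring of series with no
negative power of $x_i$. A power series whose lowest monomial does not contain
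$x_i$ is invertible in $\Lambda_i$.

We show that each term of (\ref{tree}) lies in some $\Lambda_i$. Sets that are
neither inner nor outer contribute units, by part 1. So do outer sets disjoint
from $S$. Indeed, for $B=T$ we have $g_B\equiv\phi(q)\eta^{n\nu}$ modulo $\pp$.
For $B=T\setminus\{l\}$, the expression (\ref{comp}) can vanish modulo $\pp$ only
if $1-q\zeta=0$ and $c-qc_*\zeta^n=0$, which would give $\phi(q)=0$.

Any two outer sets intersect, so the outer members of a tree form a chain. Let
$B_0$ be the smallest of them that meets $S$, or $B_0=I$ if there is none. Put
$i=\min(B_0\cap S)$. Two kinds of members remain.
\begin{itemize}
\item An outer member $B$ that meets $S$ contains $B_0$, and hence contains $i$.
By (\ref{comp}), $g_{B,c'}$ is a nonzero polynomial in the $x_j$ with
$j\in S\setminus B$. Its coefficients are polynomials in $\eta$ and at most one
$\xi_l$ with $l\in T$. By Lemma \ref{ring}, the nonzero coefficients are units
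in $\A_\pp$. So the lowest monomial does not contain $x_i$.
\item For an inner member $B$, $g_{B,c'}$ is a nonzero polynomial in the $x_j$
with $j\in B$, with coefficients in $\CC[\eta]$. If $i\notin B$, its lowest
monomial again does not contain $x_i$. If $i\in B$, then $B$ meets $B_0$ and
cannot contain it, so $B\subset B_0$ and $i=\min B$. The polynomial (\ref{g})
remains nonzero at $x_i=0$, because it retains a mixed monomial
$\eta^{n-1}\xi_j$. So also here the lowest monomial does not contain $x_i$.
\end{itemize}
Thus the term of this tree lies in $\Lambda_i$.

Now $\Theta/\prod_{j\in S}x_j^\delta$ is $A$ times an element of $\A$. It
therefore has no monomial in which all $q$ exponents are negative. This proves
(\ref{ideal}) in the completion, and hence in $\A_\pp$. The hypersurface ring
$\A$ is Cohen-Macaulay, so by the unmixedness theorem (Matsumura, 1986,
Section 17) the ideal in (\ref{ideal}) is $\pp$-primary. Therefore
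(\ref{ideal}) holds in $\A$.

\smallskip\noindent
{\em 4. Counting degrees.}
Suppose that $\Theta\ne0$. Put $r_0=\nu(n\nu+1)(n\nu-1)$, and note that
$|I|\ge2n^3\nu^4\ge r_0+6$. Starting from $\A_0=\A$ and $\Theta_0=\Theta$, we
construct nonzero homogeneous elements $\Theta_r\in\A_r$ as follows.

Stop if $\Theta_r$ is divisible by $D_j$ for every index $j$ not yet used.
Otherwise choose an unused $j$ and a factor $z_{r+1}=\xi_j-\zeta\eta$ of $D_j$
whose exact power $f_{r+1}$ in $\Theta_r$ is less than its multiplicity in $D_j$.
Let $\A_{r+1}=\A_r/(z_{r+1})$, and let $\Theta_{r+1}$ be the image of
$\Theta_r/z_{r+1}^{f_{r+1}}$. Lemma \ref{ring} applies to $\A_r$ for all
$r\le r_0+1$.

Suppose that the construction reaches $r=r_0+1$. There are at most
$\nu(n\nu+1)$ pairs $(c_j,\zeta)$, so one pair has been used at least $n\nu$
times. Hence (\ref{ideal}) holds for some $q$ of the chosen factors. But in the
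completion of $\A$ at $(z_1,\ldots,z_r)$, the lowest monomial of $\Theta$ is
$z_1^{f_1}\cdots z_r^{f_r}$. Each exponent is below the corresponding
multiplicity, which contradicts (\ref{ideal}).

So the construction stops at some $r\le r_0$. For unused $j$, the elements
$\xi_j-\zeta\eta$ are pairwise nonassociate primes of $\A_r$. The product of all
unused $D_j$ therefore divides $\Theta_r$. Since $\deg\Theta\ge\deg\Theta_r$,
equation (\ref{num}) gives
\[
\deg A\ge-1-r_0(n\nu+1)\ge n-n^2\nu^3(n\nu+1)>n-2n^3\nu^4 .
\]
This contradicts (\ref{upper}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take one of the families of Lemma \ref{family}, and write it as a finite sum
\[
\beta(\mu)=\sum_{\gamma,h}\gamma^\mu\mu^h\beta_{\gamma,h},
\qquad\gamma\ne0,\quad\beta_{\gamma,h}\in Q .
\]
Put $m=m_0+P\mu$. Let $k>K$, and assume that $\rho_2,\ldots,\rho_{k-1}$ are
polynomial for all $\mu\ge\mu_0$. This holds for $k=K+1$. We prove the same for
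$\rho_k$.

Choose modes $e_1,\ldots,e_k$. By Lemma \ref{ring}, the form
$G=\omega_{\{1,\ldots,k\}}$ is irreducible on $H_k$. Let $\A=\CC[H_k]/(G)$. For
each $i$, this is the ring $\A(I;1,c)$ with
\[
I=\{1,\ldots,k\}\setminus\{i\},\qquad\eta=-\xi_i,\qquad c=-(-1)^nc_i .
\]
For $\beta\in Q$, the equation $\beta\LL_2=0$ shows that the row vector
$\beta(e_i,\cdot)$ is zero or a left eigenvector of $L(\eta)$ with eigenvalue
$c\eta^n$. In the second case $c\in\Sigma$. Its $a$th entry is a constant times
$\eta^{R_0-\lambda_i-w_a}$. Consequently
\[
A_i(\beta)=\beta(e_i,J_I)
\]
is a power of $\eta$ times an amplitude.

\smallskip\noindent
{\em The obstruction.}
Let $\tilde\rho$ be a differential polynomial with terms of degrees
$2,\ldots,k-1$ and symbols $\rho_2,\ldots,\rho_{k-1}$. Up to a total derivative,
${\rm D}_t\tilde\rho$ begins in degree $k$, with symbol $E_k$. Substitute
(\ref{sol}), summed over the proper subsets of $\{1,\ldots,k\}$, with
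$\xi\in H_k$. This function solves (\ref{sys}) up to a multiple of
$\epsilon_1\cdots\epsilon_k$. The error does not affect the time derivative of
$\tilde\rho$, because $\tilde\rho$ has no linear term. Comparing coefficients of
$\epsilon_1\cdots\epsilon_k$ gives
\[
E_k(e_1,\ldots,e_k)=G\sum_\pi\rho_{|\pi|}\bigl((\Psi_B)_{B\in\pi}\bigr),
\]
where $\pi$ runs over the partitions into $2,\ldots,k-1$ blocks.

If $|B|\le k-2$, the denominator of $\Psi_B$ is prime to $G$. Hence only the
partitions $\{\{i\},I\}$ contribute modulo $G$. For these, the eigenvector
property gives $G\,\rho_2(e_i,\Psi_I)=\rho_2(e_i,J_I)$. Thus, in the fraction
field of $\A$,
\begin{equation}\label{ward}
E_k(e_1,\ldots,e_k)=\sum_{i,\gamma}\bigl(\gamma\xi_i^{2P}\bigr)^\mu\,
\xi_i^{2m_0}\sum_h\mu^hA_i(\beta_{\gamma,h}).
\end{equation}
The left side lies in $\A$ for every $\mu\ge\mu_0$.

\smallskip\noindent
{\em Separation of the terms.}
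Fix $(i,\gamma)$, and write its term in (\ref{ward}) as $\theta^\mu p(\mu)$, where
$\theta=\gamma\xi_i^{2P}$. Let $\A'$ be obtained from $\A$ by inverting $\eta$ and
all $\xi_j-\zeta\eta$ with $j\ne i$ and $\zeta\ne0$. Then $\theta$ is a unit of
$\A'$, and so is $\theta-\theta'$ for every other base $\theta'$ in (\ref{ward}).

Let $\mathsf S$ be the shift $\mu\mapsto\mu+1$, and let $H$ exceed all the
exponents $h$. Apply $\prod_{\theta'\ne\theta}(\mathsf S-\theta')^H$ to
(\ref{ward}). This removes all other terms, and shows that
\[
\prod_{\theta'\ne\theta}(\theta\mathsf S-\theta')^Hp
\]
takes values in $\A'$ for $\mu\ge\mu_0$. By interpolation, its coefficients lie
in $\A'$. On polynomials of degree less than $H$, each operator
$\theta\mathsf S-\theta'$ is triangular over $\A'$, with the unit
$\theta-\theta'$ on the diagonal. So the coefficients of $p$ lie in $\A'$ as
well.

Thus $A_i(\beta_{\gamma,h})\in\A'$, and Theorem \ref{vanish} gives
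$A_i(\beta_{\gamma,h})=0$ for all $i,\gamma,h$.

\smallskip\noindent
{\em Conclusion.}
By (\ref{ward}), $G$ divides $E_k(e_1,\ldots,e_k)$. So $\rho_k(e_1,\ldots,e_k)$
is polynomial for every choice of modes. Since the determinant of the modes is
a monomial, the reduced denominator of each entry of $\rho_k$ is a monomial in
the $\xi_i$. It also divides $\det\LL_k$, whose irreducible factors have degree
$n\ge2$. It is therefore constant, and the induction is complete.

Hence, for $\mu\ge\mu_0$, every element of $U(m_0+P\mu)$ is the quadratic part
of a unique conserved density, and $d(R)=s-r$. There are finitely many values of
$R_0$, finitely many progressions, and finitely many ranks of monomials below
$2w_+$. This proves (a) and (b). Steps 1--3 consist of finitely many exact
operations, and there are infinitely many independent densities exactly when
$d_\infty\ne0$. This proves (c). \qed

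\section{Applications}

\subsection{Many Densities Imply Infinitely Many}

The use of a long list of densities as a predictor can now be justified.

\begin{corollary}\label{count}
There is a computable bound, depending only on $n$ and $w_1,\ldots,w_N$, such
that a dispersive system with more independent conserved densities than this
bound has infinitely many.
\end{corollary}

\begin{proof}
Suppose that there are only finitely many. By Theorem \ref{main}(a), $U(m)=0$
for large $m$. Add the $s\times s$ minors of $\M$, with new indeterminates as
coefficients. The result is a recurrence sequence that vanishes exactly when
$U(m)\ne0$.

The number $K$, the degrees of the $\Delta_k$, and the size of $\M$ are bounded
computably in terms of $n$ and the weights. So is the order of this sequence.
Schmidt's theorem bounds the number of its zeros, and each zero accounts for at
most $s$ densities. Sum over $R_0$, and add the number of monomials of rank less
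than $2w_+$.
\end{proof}

\subsection{Generalized Symmetries}

A polynomial vector $Z$ is a {\em symmetry} if $Z'F-F'Z=0$, where the prime
denotes the Fr\'echet derivative. It has weight $r$ if each $Z_a$ has rank
$w_a+r$.

\begin{corollary}\label{sym}
For a dispersive system, the dimension of the space of symmetries of weight $r$
is eventually periodic in $r$. For algebraic coefficients the periodic pattern
is computable, so the existence of infinitely many independent polynomial
symmetries is decidable.
\end{corollary}

\begin{proof}
Adjoin the adjoint linearized system $p_t=-(F')^\dagger p$, and give $p_a$ the
weight $w_++w_--w_a>0$. The enlarged system is uniform in rank. Its new linear
block is $-L(-\xi)^{\rm T}$, so it is dispersive.

Every density that is linear in $p$ has a unique representative $p\cdot Z$, and
\[
{\rm D}_t(p\cdot Z)\equiv p\cdot(Z'F-F'Z)
\]
modulo total derivatives. So the symmetries are the conserved densities linear
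in $p$. The recursion (\ref{rec}) preserves the degree in $p$. We may therefore
replace $Q$ by its subspace of forms linear in $p$, and Sections 2 and 3 apply
unchanged.
\end{proof}

\subsection{The Exceptional Ranks}

The {\em Skolem problem} asks whether a given integer recurrence sequence has a
zero. By taking norms and clearing denominators, one can equally allow
algebraic numbers.

\begin{theorem}\label{skolem}
For dispersive systems with algebraic coefficients, computing all ranks with
$d(R)\ne d_\infty(R)$ is Turing equivalent to the Skolem problem. Moreover, for
every exponential polynomial $f$ over $\overline{\mathbb Q}$, one can construct a
quadratic dispersive system, with $n=2$ and all weights $1$, such that for all
integers $j\ge0$
\[
d(j+2)=\begin{cases}1&\mbox{if }f(j)=0,\\0&\mbox{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Given a solution of the Skolem problem, apply it to the successive shifts of
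the sequence $f$ in the proof of Lemma \ref{family}. This finds $\mu_0$.
Section 3.3 shows that $d=d_\infty$ from $\mu_0$ on. The finitely many remaining
ranks are handled by the algorithm of G\"okta\c{s} and Hereman. The converse
reduction follows from the second assertion and Theorem \ref{main}(c).

For the second assertion, write
$f(j)=\sum_{i=1}^r\gamma_i^{\,j}\sum_{h=0}^Hf_{ih}j^h$. After multiplying $f$ by
the $j$th power of a large integer, we may assume that $|\gamma_i|\ge10$. Take
scalar fields $z,z',p_1,p_2,\ldots$ and vector fields $y,y'$, with
\begin{gather*}
z_t=z_{2x},\qquad z'_t=2z'_{2x},\qquad p_{l,t}=\kappa_l\,p_{l,2x},\\
y_t=-y_{2x}+\sum_lV_l(z',p_l),\qquad y'_t=-2y'_{2x}+\sum_lV'_l(z,p_l).
\end{gather*}
Here primes are only labels, and $V_l,V'_l$ are bilinear with one
$x$-derivative. Let
\[
\kappa_l=-\frac{\theta_l^2+2}{(1+\theta_l)^2},\qquad
\mbox{where }0<|\theta_l|\le\tfrac1{10}\mbox{ or }\theta_l=2 .
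\]
These numbers have negative real part and differ from $-1$ and $-2$. So the only
pairs of fields with opposite eigenvalues are $(z,y)$ and $(z',y')$. The possible
quadratic parts of rank $j+2$ are therefore
$(b\cdot y)\,z_{jx}+(b'\cdot y')\,z'_{jx}$, with constant vectors $b,b'$.

The symbol $E_3$ is supported on the triples $(z,z',p_l)$. These fields obey
linear equations, so $E_k=0$ for $k\ge4$. With wave numbers $(\xi,1,-\xi-1)$,
conservation thus means that, for every $l$,
\[
G_l=\xi^2+2+\kappa_l(\xi+1)^2\quad\mbox{divides}\quad
\xi^j\,b\cdot V_l(\xi)+b'\cdot V'_l(\xi).
\]
The symbols $V_l(\xi),V'_l(\xi)$ can be any vectors of degree at most one in $\xi$.

If $\theta_l\ne2$, take $V_l=a\,G_l/(\xi-\theta_l)$ and
$V'_l=-a'\,G_l/(\xi-\theta_l)$, with arbitrary constant vectors $a,a'$. The
condition becomes $\theta_l^{\,j}\,a\cdot b=a'\cdot b'$.

If $\theta_l=2$, then $G_l=(\xi-2)^2/3$. Take $V_l=a$ and
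$V'_l=-a'-\frac12(\xi-2)a''$. The conditions become
$2^ja\cdot b=a'\cdot b'$ and $j2^ja\cdot b=a''\cdot b'$.

Write $b=(b_0,\ldots,b_{H-1},\tilde b_1,\ldots,\tilde b_r)$ and
$b'=(b'_0,\ldots,b'_H)$. With $H+r+1$ fields $p_l$ we can impose exactly
\begin{gather*}
2^jb_h=b'_h,\qquad j2^jb_h=b'_{h+1}\qquad(0\le h<H),\\
\gamma_i^{-j}\,\tilde b_i=\sum_hf_{ih}b'_h\quad(1\le i\le r),\qquad
\gamma_1^{-j}\sum_i\tilde b_i=0 .
\end{gather*}
All unknowns are determined by $b'_0$, and the last equation reads
$f(j)\,b'_0=0$.
\end{proof}

For $f(j)=j-j_0$, the construction gives a system of nine equations whose only
conserved density of rank above $1$, up to a constant factor, has rank $j_0+2$.
So no bound on the exceptional ranks can depend on $n$ and the weights alone.

Recent preprints announce that the Skolem problem is decidable (Kravatskiy,
2026; see also arXiv:2612.20482). We have not checked them, and nothing above
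depends on them. Granting their result, Theorem \ref{skolem} yields an algorithm
that outputs a finite description of the entire function $d$.

\section{Scope and Limitations}

The densities are polynomial and do not depend explicitly on $x$ or $t$. Our
hypotheses are stronger than those needed to treat a single rank. We do not
cover zero weights, parameters with weight, systems in which $\partial_t$ has
weight $1$ or a fractional weight, or matrices $C$ that are singular or not
diagonalizable. In particular, Ito's coupled system and the
Drinfel'd-Sokolov system with a zero eigenvalue are excluded.

The bound (\ref{K}) is generous: it equals $56$ for the KdV equation. Step 2 is
therefore far too large to be run as stated, and the algorithm has not been
implemented. A smaller cutoff in Step 2 still gives a rigorous upper bound for
$d_\infty$.

\section{Other Methods}

The implicit function theorem of Sanders and Wang (1998) is the closest
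predecessor of Theorem \ref{main}(a). It extends approximate symmetries to exact
ones. It requires one exact symmetry in advance, together with a coprimality
condition on the linear parts. Theorem \ref{main} requires neither. For
approximate symmetries in general, see Mikhailov and Novikov (2002).

Beukers {\em et al.} (1998) brought the Skolem-Mahler-Lech theorem into the
subject, for triangular systems in which only quadratic conditions occur. Van
der Kamp (2009) applied it to the quadratic conditions of general diagonal
two-component systems. Mikhailov {\em et al.} (2026) determine 24 spectral
classes of two-component hierarchies of odd order. Within that class their
criteria are much more explicit than ours. Corollary \ref{sym} gives a finite
test for dispersive systems with any number of components and either parity of
$n$. The test for infinitely many zeros behind Step 3 goes back to Berstel and
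Mignotte (1976).

Expansions such as (\ref{sol}) are classical (Rosales, 1978). The identity
(\ref{ward}) is an algebraic form of the relation between invariants and
scattering amplitudes found by Zakharov and Schulman (1988). Showing that a tree
amplitude vanishes by examining its poles is a familiar idea in two-dimensional
field theory (Gabai {\em et al.}, 2019). To our knowledge, Theorem \ref{vanish}
and the resulting uniform bound on the degree are new.

\section{Conclusions}

For dispersive systems of uniform rank, one finite computation determines the
number of polynomial conserved densities at all but finitely many ranks. It
decides whether the system has infinitely many conservation laws, and a second
run decides the same question for symmetries. Finding the remaining ranks is
equivalent to the Skolem problem. The best value of $K$, and the case of a
singular dispersion matrix, remain open.

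\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Amoroso, F., Viada, E. (2011). On the zeros of linear recurrence sequences.
{\em Acta Arith.} {\bf 147}, 387--396.

Berstel, J., Mignotte, M. (1976). Deux propri\'et\'es d\'ecidables des suites
r\'ecurrentes lin\'eaires. {\em Bull. Soc. Math. France} {\bf 104}, 175--184.

Beukers, F., Sanders, J.A., Wang, J.P. (1998). One symmetry does not imply
integrability. {\em J. Differential Equations} {\bf 146}, 251--260.

Gabai, B., Maz\'a\v{c}, D., Shieber, A., Vieira, P., Zhou, Y. (2019). No particle
production in two dimensions: recursion relations and multi-Regge limit.
{\em J. High Energy Phys.} {\bf 02}, 094.

Gel'fand, I.M., Dikii, L.A. (1975). Asymptotic behaviour of the resolvent of
Sturm-Liouville equations and the algebra of the Korteweg-de Vries equations.
{\em Russian Math. Surveys} {\bf 30}(5), 77--113.

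G\"okta\c{s}, \"U., Hereman, W. (1997). Symbolic computation of conserved
densities for systems of nonlinear evolution equations.
{\em J. Symbolic Comput.} {\bf 24}, 591--621.

Kravatskiy, A. (2026). Decidability of the Skolem problem from Vojta's
conjecture. arXiv:2612.25347.

Lech, C. (1953). A note on recurring series. {\em Ark. Mat.} {\bf 2}, 417--421.

Matsumura, H. (1986). {\em Commutative Ring Theory}. Cambridge University Press.

Mikhailov, A.V., Novikov, V.S. (2002). Perturbative symmetry approach.
{\em J. Phys. A} {\bf 35}, 4775--4790.

Mikhailov, A.V., Novikov, V., Wang, J.P. (2026). Global results on the
classification of two-component integrable evolutionary systems.
arXiv:2606.25802.

Miura, R.M., Gardner, C.S., Kruskal, M.D. (1968). Korteweg-de Vries equation and
generalizations. II. {\em J. Math. Phys.} {\bf 9}, 1204--1209.

Rosales, R.R. (1978). Exact solutions of some nonlinear evolution equations.
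{\em Stud. Appl. Math.} {\bf 59}, 117--151.

Sanders, J.A., Wang, J.P. (1998). On the integrability of homogeneous scalar
evolution equations. {\em J. Differential Equations} {\bf 147}, 410--434.

Schmidt, W.M. (2000). Zero multiplicity of linear recurrence sequences.
{\em Publ. Math. Debrecen} {\bf 56}, 609--630.

van der Kamp, P.H. (2009). Global classification of two-component approximately
integrable evolution equations. {\em Found. Comput. Math.} {\bf 9}, 559--597.

Zakharov, V.E., Schulman, E.I. (1988). On additional motion invariants of
classical Hamiltonian wave systems. {\em Physica D} {\bf 29}, 283--320.
\endgroup

\end{document}
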